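\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomials in two homeomorphisms]{Polynomials in two homeomorphisms of opposite degrees need not be dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the polynomials in $z$ and an orientation-reversing bi-Lipschitz homeomorphism of the plane need not be dense in the continuous functions on a disc. This answers a question of O'Farrell and Preskenis. We also determine the compact sets on which the homeomorphism may be singular without loss of density.
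\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The purpose of this paper is to answer a question of O'Farrell and Preskenis \cite{OP2} about a topological form of the Weierstrass approximation theorem. They proved that if $f_1$ and $f_2$ are $C^1$ diffeomorphisms of $\C$ into $\C$ of opposite degrees, then every continuous function on $\C$ can be approximated, uniformly on compact sets, by polynomials in $f_1$ and $f_2$. The pair $z,\bar z$ gives the theorem of Weierstrass. The hypothesis on the degrees makes sense for homeomorphisms, and they asked whether the theorem holds in that generality.

We will only need pairs $z,f$, where $f:\C\to\C$ is an orientation-reversing homeomorphism. Denote by $\C[z,f]$ the algebra of polynomials in $z$ and $f$, and for a compact set $K\subset\C$ put
\begin{equation*}
X_f(K)=\{(z,f(z)) : z\in K\}\subset\C^2_{(z,w)}.
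\end{equation*}
If $\C[z,f]$ is dense in $C(K)$, then $X_f(K)$ is polynomially convex (definitions are given in the next section). Our main result shows that the answer to the question is negative.

\begin{theorem}\label{t.main}
Let $U\subset\C$ be a bounded simply connected domain. There exists an orientation-reversing bi-Lipschitz homeomorphism $f:\C\to\C$, equal to $\bar z$ outside $U$ and a $C^\infty$ diffeomorphism on $U$, such that the polynomially convex hull of $X_f(\ov U)$ has nonempty interior in $\C^2$. In particular, $\C[z,f]$ is not dense in $C(\ov U)$.
\end{theorem}

The Lipschitz constants do not depend on $U$. The construction can be iterated, and then even local approximation fails everywhere.

\begin{cor}\label{c.nowhere}
There exists an orientation-reversing homeomorphism $f:\C\to\C$ such that for every compact set $K$ with nonempty interior, $X_f(K)$ is not polynomially convex and $\C[z,f]$ is not dense in $C(K)$.
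\end{cor}

When $U$ is a disc, the map in Theorem~\ref{t.main} is singular only along a circle. Our second theorem says exactly which singular sets can destroy approximation.

\begin{theorem}\label{t.sing}
For a compact set $S\subset\C$ the following are equivalent.
\begin{enumerate}[(i)]
\item If $f:\C\to\C$ is an orientation-reversing homeomorphism which is a $C^1$ diffeomorphism on $\C\setminus S$, then $\C[z,f]$ is dense in $C(K)$ for every compact $K\subset\C$.
\item $S$ has empty interior and connected complement.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) follows from Theorem~\ref{t.main}. Indeed, if (ii) fails, then the hull $\wh S$ has interior points. A component $U$ of its interior is simply connected and satisfies $\partial U\subset S$. The implication (ii)$\Rightarrow$(i) extends the theorem of \cite{OP2}, which corresponds to $S=\emptyset$.

For Theorem~\ref{t.sing} we confine the trace of the hull, as in the method used by Mitrea and Shafikov \cite{MS} for open Whitney umbrellas, which builds on work of Shafikov and Sukhov \cite{SS}, Duval \cite{Du2} and J\"oricke \cite{Jo1}. One places the surface in an auxiliary real hypersurface and uses the characteristic foliation to restrict the set along which the hull can be attached to the surface. The new idea of \cite{MS} is that a degenerate foliation can be improved by adding to the defining function of the hypersurface a small term that vanishes on the surface. In Section~\ref{s.trace} a similar modification appears for the tangent planes of the graph of $f$. The outcome is that the outer boundary of the attaching set consists of singular points of $f$, which proves (ii)$\Rightarrow$(i).

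This also tells us what a counterexample must look like. For Theorem~\ref{t.main} a hypersurface is chosen first and the surface is fitted to it. We take the boundary $M$ of a tube around $\{w=\bar z\}$ which pinches off over $\partial U$. The graph is made to contain small pieces of tori that cross $M$, so placed that a polynomial cannot attain at a point of $M$ a maximum over the tube which exceeds its maximum on the graph. A Fuchsian group reduces the construction to finitely many pieces. Tori and bidiscs were used to build thin sets with large hulls by J\"oricke \cite{Jo2}, and the quotient of the bidisc that appears implicitly below is a disc bundle of the kind studied by Diederich and Ohsawa \cite{DO}.

The problem originates in the theorem of Wermer \cite{W} that $\C[z,f]$ is dense on a disc when $f-\bar z$ has Lipschitz constant less than $1$. Theorem~\ref{t.main} shows that this bound cannot be replaced by the assumption that $f$ is bi-Lipschitz and reverses orientation. On the circle, by contrast, Browder and Wermer \cite{BW} proved that reversal of orientation is sufficient, with no regularity at all. For further positive results on discs see \cite{P}, \cite{OP1}, \cite{OP3}, \cite{Du1}, and for recent work on smooth totally real discs see \cite{GM}, \cite{Mo}. Duval and Sibony \cite{DS} found a smooth totally real disc which is rationally but not polynomially convex; by \cite{OP2}, such a disc is never the graph of an orientation-reversing diffeomorphism. We know of no earlier answer to the question for homeomorphisms.

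%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the Singular Set}\label{s.trace}

In this section we locate the place where the hull of a graph can be attached to it, and we complete the proof of Theorem~\ref{t.sing}. The later sections do not depend on these results.

\subsection{The trace of the hull}
The \emph{polynomially convex hull} of a compact set $X\subset\C^n$ is
\begin{equation*}
\wh X=\{p\in\C^n : |P(p)|\le\|P\|_X \text{ for all holomorphic polynomials } P\},
\end{equation*}
and $X$ is \emph{polynomially convex} if $\wh X=X$. A compact set in $\C$ is polynomially convex if and only if its complement is connected. As in \cite{MS}, we write
\begin{equation*}
X^{\rm ess}=\ov{\wh X\setminus X},\qquad X^{\rm tr}=X^{\rm ess}\cap X
\end{equation*}
for the \emph{essential hull} and the \emph{trace}.

Let $Y$ and $X$ be closed subsets of $\C^2$. We say that $Y$ \emph{satisfies the maximum principle relative to} $X$ if for every bounded open set $V$,
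\begin{equation}\label{e.mp}
Y\cap V \ \text{ lies in the hull of } \ (Y\cap\partial V)\cup(Y\cap X\cap\ov V).
\end{equation}
Rossi's theorem \cite{R}, \cite{St} asserts that every compact set $F\subset\wh X$ lies in the hull of the union of $F\cap X$ and the boundary of $F$ in $\wh X$. Taking $F=X^{\rm ess}\cap\ov V$, we see that $X^{\rm ess}$ satisfies the maximum principle relative to $X$. For large $V$ this gives
\begin{equation}\label{e.trace}
X^{\rm ess}\subset\wh{X^{\rm tr}}.
\end{equation}

\subsection{The characteristic foliation of a linear graph}
Let $\lambda\in\C$, $\re\lambda>0$, and let $\Pi$ be the graph of the orientation-reversing linear map $x+iy\mapsto\lambda x-iy$. We introduce complex linear coordinates $\zeta=(\zeta_1,\zeta_2)$ by
\begin{equation}\label{e.zeta}
z=\zeta_1+i\zeta_2,\qquad w=\lambda\zeta_1-i\zeta_2.
\end{equation}
Then $\Pi=\R^2$, and $z+w=c\zeta_1$ with $c=1+\lambda$.

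The plane $\Pi$ lies in the hypersurface $\{\im\zeta_1=0\}$. The complex tangent lines of this hypersurface cut out on $\Pi$ the \emph{characteristic foliation}, whose leaves are the lines $x={\rm const}$. This foliation is degenerate for our purposes, because a whole leaf lies in the boundary of the half-plane $\{x\le0\}$. We therefore use the hypersurface $\{\im G=0\}$, where
\begin{equation*}
G(\zeta)=\zeta_1-\delta\zeta_2^2,\qquad \delta>0.
\end{equation*}
It still contains $\Pi$, and now the leaves are the parabolas $G={\rm const}$.

\begin{lemma}\label{l.linear}
Suppose that a closed set $Y\subset\{\re z\le0,\ \re w\le0\}$ satisfies the maximum principle relative to $\Pi$. Then $Y$ is contained in $\Pi$ near the origin.
\end{lemma}

\begin{proof}
Let $p=(z_0,w_0)\in Y$ be a point with $\re(z_0+w_0)=0$, so that $\re z_0=\re w_0=0$. The function
\begin{equation*}
(1+z_0-z)^{-1}(1+w_0-w)^{-1}
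\end{equation*}
equals $1$ at $p$, has modulus less than $1$ on $Y\setminus\{p\}$, and is a uniform limit of polynomials on small balls about $p$. By \eqref{e.mp}, every such closed ball meets $\Pi$. Hence $p\in\Pi$ and $\zeta_1(p)=0$.

Put $V=\{|\zeta|<1\}$, $K=Y\cap\partial V$ and $\Pi_0=\Pi\cap\ov V$. We have
\begin{equation*}
\re(cG)=\re(z+w)-\delta\re(c\zeta_2^2).
\end{equation*}
On $K$ the first term is nonpositive. It can vanish only at $\zeta=(0,\pm1)$, where $\re(c\zeta_2^2)>0$. By compactness, we can fix $\delta>0$ so that $\re(cG)<0$ on $K$. Then the convex hull $H$ of $G(K)$ does not contain $0$, while $I=G(\Pi_0)$ is a real interval.

We finish as in the proof of Kallin's lemma (see \cite{St}). The union of the two compact convex sets $H$ and $I$ has connected complement. Let $p\in Y\cap V$ be so close to the origin that $G(p)\notin H$. Since $p$ lies in the hull of $K\cup\Pi_0$, we have $G(p)\in I$. Choose a continuous function $\chi:H\cup I\to[0,1]$ that vanishes on $H$ and equals $1$ at $G(p)$. By Mergelyan's theorem, $\chi$ is a uniform limit of polynomials. Thus, for any polynomial $P$,
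\begin{equation*}
|P(p)|\le\|P\cdot(\chi\circ G)\|_{K\cup\Pi_0}\le\|P\|_{\Pi_0}.
\end{equation*}
Since $\Pi_0$ is convex, $p\in\Pi_0$.
\end{proof}

\subsection{The trace of a graph}
Let $S\subset\C$ be compact, and let $f:\C\to\C$ be an orientation-reversing homeomorphism which is a $C^1$ diffeomorphism on $\C\setminus S$. Fix a closed disc $D$ and put $X=X_f(D)$, $Y=X^{\rm ess}$. Let $E\subset D$ be the hull of the projection of $X^{\rm tr}$ to the $z$-plane. Both $E$ and $f(E)$ have connected complements, so \eqref{e.trace} gives
\begin{equation}\label{e.product}
Y\subset E\times f(E).
\end{equation}

\begin{prop}\label{p.boundary}
The boundary of $E$ is contained in $S$.
\end{prop}

\begin{proof}
Suppose that $\partial E\setminus S\neq\emptyset$. Take a point of $\C\setminus E$ sufficiently close to a point of $\partial E\setminus S$, and let $z_0$ be a nearest point of $E$. Then $z_0\in\partial E\setminus S$, and $z_0$ lies on the boundary of an open disc disjoint from $E$. Since $\partial E$ is contained in the projection of the trace, $(z_0,f(z_0))\in X^{\rm tr}$.

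After complex affine changes of $z$ and of $w$ we may assume that $z_0=f(z_0)=0$ and
\begin{equation}\label{e.normal}
E\subset\{\re z\le C|z|^2\},\qquad df_0(x+iy)=\lambda x-iy.
\end{equation}
The determinant of $df_0$ is $-\re\lambda$, and so $\re\lambda>0$. We use the coordinates \eqref{e.zeta} and write $\zeta=\xi+i\eta$ with $\xi,\eta\in\R^2$. Near the origin the graph of $f$ is given by $\eta=g(\xi)$, where $g(0)=0$ and $g$ is $1$-Lipschitz.

We claim that for every small $s>0$,
\begin{equation}\label{e.nondeg}
Y \text{ contains a point with } |\zeta|=s \text{ and } |\eta|\ge|\xi|.
\end{equation}
Choose $p_k=\xi_k+i\eta_k\in\wh X\setminus X$ tending to $0$. These points project into $D$, so they do not lie on the graph of $f$. As in \cite{HW}, consider
\begin{equation*}
v_k(\zeta)=|\eta-g(\xi_k)|^2-|\xi-\xi_k|^2.
\end{equation*}
This is the real part of a holomorphic polynomial. It is positive at $p_k$ and nonpositive on $X\cap\{|\zeta|\le s\}$. Applying \eqref{e.mp} to the exponential of this polynomial, we find a point of $Y\cap\{|\zeta|=s\}$ at which $v_k>0$. Letting $k\to\infty$ proves \eqref{e.nondeg}.

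Now pass to a subsequence along which the dilates $kY$ converge, in the sense of Kuratowski, to a closed set $Y_\infty$. Every cluster point of a sequence of points of $kX$ lies in $\Pi$. It follows that $Y_\infty$ satisfies the maximum principle relative to $\Pi$. Indeed, let $p\in Y_\infty\cap V$ be the limit of $q_k\in kY$, and let $P$ be a polynomial. For large $k$ there are $q_k'\in kY\cap\ov V$, lying in $\partial V\cup kX$, with $|P(q_k)|\le|P(q'_k)|$. A cluster point $p'$ of the $q_k'$ lies in $Y_\infty\cap\ov V\cap(\partial V\cup\Pi)$ and satisfies $|P(p)|\le|P(p')|$.

The map $f^{-1}$ is differentiable at $0$, and $df_0$ preserves the left half-plane. Hence \eqref{e.product} and \eqref{e.normal} give $Y_\infty\subset\{\re z\le0,\ \re w\le0\}$. By Lemma~\ref{l.linear}, $Y_\infty\subset\Pi=\{\eta=0\}$ near the origin. On the other hand, $Y_\infty$ inherits \eqref{e.nondeg} for all $s>0$. This is a contradiction.
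\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(i)} in Theorem~\ref{t.sing}]
It suffices to take $K=D$. By Lavrentiev's theorem, the polynomials in $z$ are dense in $C(S)$. Therefore polynomials are dense in $C(X_0)$, where $X_0=X_f(S\cap D)$, and $X_0$ is polynomially convex. Proposition~\ref{p.boundary} gives $E\subset\wh S=S$, so $X^{\rm tr}\subset X_0$. By \eqref{e.trace}, $X^{\rm ess}\subset X_0\subset X$, which means that $X$ is polynomially convex.

We now use the theorem of O'Farrell, Preskenis and Walsh \cite{OPW} (see also \cite[Section~6.3]{St}): \emph{if $X$ is compact and polynomially convex, $X_0\subset X$ is compact, polynomials are dense in $C(X_0)$, and $X\setminus X_0$ is locally contained in totally real $C^1$ submanifolds, then polynomials are dense in $C(X)$.} It applies because $|f_{\bar z}|>|f_z|$ outside $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
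\section{Construction of the Bidiscs}\label{s.bidiscs}

In this section we introduce the auxiliary hypersurface for Theorem~\ref{t.main} and attach a small bidisc to each of its points. Let $\D$ be the open unit disc and $\T=\partial\D$. Put
\begin{equation*}
d(z,a)=\left|\frac{z-a}{1-\bar az}\right|,\qquad T_a(z)=\frac{z+a}{1+\bar az}.
\end{equation*}
Thus $d$ is the pseudohyperbolic metric, which is invariant under $\Aut\D$. An \emph{analytic disc} is a continuous map $u:\ov\D\to\C^2$ which is holomorphic on $\D$. Its \emph{centre} is $u(0)$ and its \emph{boundary} is $u(\T)$. Define
\begin{equation*}
\Omega=\{(z,w)\in\D^2 : d(z,\bar w)<1/2\},\qquad M=\{(z,w)\in\D^2 : d(z,\bar w)=1/2\}.
\end{equation*}
The group $\Aut\D$ acts holomorphically on $\D^2$ by
\begin{equation}\label{e.action}
g\cdot(z,w)=\bigl(g(z),\ov{g(\bar w)}\bigr).
\end{equation}
This action preserves $\Omega$ and is transitive on $M$.

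Given $q\in M$, move it to $(1/2,0)$ by \eqref{e.action}, and then take $T_{-1/2}(z)$ and $-w$ as new coordinates. We call them \emph{adapted to} $q$ and denote them again by $(z,w)$. Each of them differs from the original coordinate by an automorphism of $\D$. In adapted coordinates $q=0$, and substitution gives $\Omega=\{\rho<0\}\cap\D^2$, where
\begin{equation}\label{e.rho}
\begin{split}
\rho(z,w)&=\tfrac1{12}\left(4|1+2z+2\bar w+z\bar w|^2-|2+z+w+2zw|^2\right)\\
&=\re(z+w)+O(|z|^2+|w|^2).
\end{split}
\end{equation}
The function $\rho$ is the same for all $q$. Note that no complex tangent line of $M$ is parallel to a coordinate axis. This is the property that makes the construction work, and no compact hypersurface in $\C^2$ has it.

Fix a discrete group $\Gamma\subset\Aut\D$ acting freely on $\D$ with compact quotient $\Sigma=\D/\Gamma$. Let $r>0$ be so small that $d(z,g(z))>100r$ for all $z\in\D$ and all $g\in\Gamma\setminus\{{\rm id}\}$. Choose a maximal union $A$ of $\Gamma$-orbits whose points are at mutual distance at least $3r$. Then every point of $\D$ is at distance less than $3r$ from $A$, for otherwise its orbit could be added. Choose $B$ in the same way, with $100r$ in place of $3r$.

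Finally, write the points of $\T^2$ as $(e^{i\alpha},e^{i\beta})$, and fix a smoothly embedded closed disc $Q\subset\T^2$ such that
\begin{equation}\label{e.Q}
\{\cos\alpha\ge1/8,\ \cos\beta\ge1/8\}\subset Q\subset\{\cos\alpha>0,\ \cos\beta>0\}.
\end{equation}

\begin{prop}\label{p.bidisc}
If $r$ is sufficiently small, then for every $q\in M$ there is a map
\begin{equation*}
\Phi(Z,W)=\bigl(\mu(sZ),\nu(tW)\bigr),\qquad \mu,\nu\in\Aut\D,
\end{equation*}
such that
\begin{enumerate}[(i)]
\item $\mu(0)\in A$, $\ov{\nu(0)}\in B$, $0<s<3r/2$ and $0<t<50r$;
\item $\Phi$ maps the closure of $\T^2\setminus Q$ into $\Omega$;
\item $q$ is the centre of an analytic disc in $\D^2$ with boundary in $\Omega\cup\Phi(\D^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in coordinates adapted to $q$. All implied constants are absolute, so the bound on $r$ will not depend on $q$. Let $A'$ and $B'$ be the sets $A$ and $\{w:\bar w\in B\}$ written in these coordinates.

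Choose $b\in B'$ with $|b|<100r$, and then $a\in A'$ with $d(a,-b-20r)<3r$. For small $r$ we have $|a+b+20r|\le4r$. Hence $|a|\le124r$ and
\begin{equation*}
a+b=-r(h+ik),\qquad 16\le h\le24,\quad -4\le k\le4.
\end{equation*}
Put $\sigma=h-1/4$ and
\begin{equation*}
\Phi(Z,W)=\bigl(T_a(rZ),T_b(\sigma rW)\bigr).
\end{equation*}
Then (i) holds, and $\Phi(Z,W)=(a+rZ,b+\sigma rW)+O(r^3)$ on $\ov\D^2$. By \eqref{e.rho},
\begin{equation*}
\rho\circ\Phi(e^{i\alpha},e^{i\beta})=r(-h+\cos\alpha+\sigma\cos\beta)+O(r^2).
\end{equation*}
If $\cos\alpha\le1/8$ or $\cos\beta\le1/8$, the expression in parentheses is at most $-1/8$. In view of \eqref{e.Q}, this proves (ii).

Next we check that the bidisc $\Phi(\D^2)$ meets the complex tangent line $\{z+w=0\}$ of $M$ at $q$. Let $\tau=(h+ik)/(1+\sigma)$. Since $|h+ik|\le h+k^2/(2h)\le h+1/2$, we have
\begin{equation*}
|\tau|\le\frac{h+1/2}{h+3/4}\le\frac{98}{99}.
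\end{equation*}
The point $(z_1,w_1)=(a+r\tau,b+\sigma r\tau)$ satisfies $z_1+w_1=0$ and $|z_1|=|w_1|\le125r$. Now $\Phi(\D^2)=\{d(z,a)<r,\ d(w,b)<\sigma r\}$, and for points of size $O(r)$ the metric $d$ agrees with the Euclidean one up to a factor $1+O(r^2)$. Since $98/99+1/100<1$, for small $r$ we obtain
\begin{equation}\label{e.inner}
\{|z-z_1|\le r/100,\ |w-w_1|\le r/100\}\subset\Phi(\D^2).
\end{equation}

Let $J=\{\zeta\in\T:\re\zeta\ge-1/2\}$. By Runge's theorem we can fix, once and for all, a polynomial $p$ of one variable with $p(0)=0$ and $|p-1|\le10^{-5}$ on $J$. Consider the analytic disc
\begin{equation*}
u(\zeta)=\left(z_1p(\zeta)+\frac{r\zeta}{200},\ w_1p(\zeta)\right).
\end{equation*}
Its centre is $q=0$, and $|u|=O(r)$ on $\ov\D$. For $\zeta\in J$ the point $u(\zeta)$ lies in the left-hand side of \eqref{e.inner}, because $125\cdot10^{-5}+1/200<1/100$. For $\zeta\in\T\setminus J$, \eqref{e.rho} gives
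\begin{equation*}
\rho(u(\zeta))=\frac{r\re\zeta}{200}+O(r^2)\le-\frac r{400}+O(r^2)<0.
\end{equation*}
This proves (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a Closed Surface}\label{s.surface}

Fix $r$ as in Proposition~\ref{p.bidisc}. Each set $\Phi(Q)$ lies in a product of two arcs, so it is not a graph. In this section we perturb these sets into graphs and join them by means of a diffeomorphism of $\Sigma$.

\begin{lemma}\label{l.isotopy}
Let $u_j,v_j:Q\to\D$, $1\le j\le N$, be smooth embeddings, all inducing the same orientation on $Q$. Suppose that the sets $g(u_j(Q))$, for $g\in\Gamma$ and $1\le j\le N$, are pairwise disjoint, and that the same is true of the sets $g(v_j(Q))$. Then there is an orientation-preserving $C^\infty$ diffeomorphism $\phi$ of $\D$ which commutes with $\Gamma$ and satisfies $\phi\circ u_j=v_j$ for all $j$.
\end{lemma}

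\begin{proof}
Identify $Q$ with $\ov\D$, and let $\pi:\D\to\Sigma$ be the projection. Join $u_j(0)$ to $v_j(0)$ by a smooth path $c_j(t)$ in $\D$. The diagonals in $\Sigma^N$ have codimension two, so we may assume that the $N$ points $\pi(c_j(t))$ are distinct for each $t$. By the assumption on orientations, we can also join $du_j(0)$ to $dv_j(0)$ by a smooth path $A_j(t)$ of invertible real linear maps.

For a small $\eta>0$, deform $u_j(x)$ to $u_j(\eta x)$ by shrinking, and then linearly to $c_j(0)+\eta A_j(0)x$. Continue with $c_j(t)+\eta A_j(t)x$, and reach $v_j$ by reversing the first two steps. If $\eta$ is small enough, the composition of this homotopy with $\pi$ is an isotopy of embeddings of $N$ disjoint discs in $\Sigma$. By the isotopy extension theorem \cite[Chapter~8]{Hi}, it is induced by an isotopy of $\Sigma$ starting at the identity. Lift the latter to an isotopy $\phi_t$ of $\D$ with $\phi_0={\rm id}$. By uniqueness of lifts, $\phi=\phi_1$ commutes with $\Gamma$ and satisfies $\phi\circ u_j=v_j$.
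\end{proof}

\begin{prop}\label{p.family}
There exist an orientation-preserving $C^\infty$ diffeomorphism $\phi$ of $\D$ commuting with $\Gamma$, a compact set $L\subset\D^2$, and a family $\mathcal F$ of maps $\ov\D^2\to\D^2$, holomorphic near $\ov\D^2$, such that
\begin{enumerate}[(i)]
\item every $\Phi\in\mathcal F$ maps $\T^2\setminus Q$ into $\Omega$, and $Q$ into the graph of $\bar\phi$;
\item every point of $M$ is the centre of an analytic disc in $\D^2$ with boundary in $\Omega\cup\Phi(L)$ for some $\Phi\in\mathcal F$;
\item the first components of the maps $\Phi\in\mathcal F$ embed $Q$ in $\D$, and the images form a locally finite family in $\D$.
\end{enumerate}
\end{prop}

\begin{proof}
The boundary of the disc in Proposition~\ref{p.bidisc}(iii) lies in the open set $\Omega\cup\Phi(\theta\D^2)$ for some $\theta<1$, and so do the boundaries of its small translates. Hence the same $\Phi$ serves all points near $q$. Since $\Sigma$ is compact, there is a compact set $M_0\subset M$ with $\Gamma\cdot M_0=M$. We thus obtain a number $\theta<1$ and finitely many maps
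\begin{equation*}
\Phi^0_j(Z,W)=\bigl(\mu_j(s_j^0Z),\nu_j(t_j^0W)\bigr),\qquad 1\le j\le N,
\end{equation*}
satisfying (i) and (ii) of Proposition~\ref{p.bidisc}, such that every point of $M_0$ is the centre of an analytic disc in $\D^2$ with boundary in $\Omega\cup\Phi_j^0(\theta\D^2)$ for some $j$.

Fix $\theta'\in(\theta,1)$, put $L=\theta'\ov\D^2$, and consider the perturbed maps
\begin{equation*}
\Phi_j(Z,W)=\bigl(\mu_j(s_jZe^{-i\e W}),\ \nu_j(t_jWe^{-i\e Z})\bigr).
\end{equation*}
If $(s_j,t_j,\e)$ is close to $(s_j^0,t_j^0,0)$, then
\begin{equation}\label{e.stable}
\Phi_j(\T^2\setminus Q)\subset\Omega,\qquad \Phi_j^0(\theta\D^2)\subset\Phi_j(L).
\end{equation}
The first inclusion holds by compactness. For the second, write $\Phi_j=\Phi_j^0\circ\Theta$, where $\Theta$ is close to the identity. For $y\in\theta\D^2$ the map $x\mapsto y+x-\Theta(x)$ sends $L$ to itself, and Brouwer's theorem gives $x\in L$ with $\Theta(x)=y$.

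We take the numbers $s_j$ pairwise distinct, and likewise the $t_j$. We then take $\e>0$ so small that the intervals $[s_je^{-\e},s_je^{\e}]$ are pairwise disjoint subsets of $(0,3r/2)$, and the intervals $[t_je^{-\e},t_je^{\e}]$ are pairwise disjoint subsets of $(0,50r)$.

Write $\Phi_j|_Q=(u_j,\bar v_j)$. On $Q$ we may assume $|\alpha|,|\beta|<\pi/2$, and
\begin{equation*}
Ze^{-i\e W}=e^{\e\sin\beta+i(\alpha-\e\cos\beta)},\qquad
We^{-i\e Z}=e^{\e\sin\alpha+i(\beta-\e\cos\alpha)}.
\end{equation*}
The modulus of the first function determines $\beta$, and its argument then determines $\alpha$. So it is injective on $Q$, and by symmetry so is the second. The Jacobians of the two exponents with respect to $(\alpha,\beta)$ are $-\e\cos\beta<0$ and $\e\cos\alpha>0$. Because of the conjugation in the definition of $v_j$, all the maps $u_j$ and $v_j$ are embeddings inducing the same orientation.

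For $g\in\Gamma$ the set $g(u_j(Q))$ lies in the annulus
\begin{equation*}
\{z : s_je^{-\e}\le d(z,g(\mu_j(0)))\le s_je^{\e}\},
\end{equation*}
whose centre belongs to $A$. Two such annuli with different centres are disjoint, since the centres are at distance at least $3r$. Two with the same centre and different $j$ are disjoint by the choice of $\e$. If both the centre and $j$ are the same, then so is $g$, since $\Gamma$ acts freely. Thus the sets $g(u_j(Q))$ are pairwise disjoint. The same argument with $B$ applies to the sets $g(v_j(Q))$.

Let $\phi$ be given by Lemma~\ref{l.isotopy}. The graph of $\bar\phi$ contains each $\Phi_j(Q)$ and is invariant under the action \eqref{e.action} of $\Gamma$. Let $\mathcal F$ consist of the maps $g\cdot\Phi_j$, $g\in\Gamma$. Then (i) and (ii) follow from \eqref{e.stable} and $\Gamma\cdot M_0=M$, and (iii) holds because $\Gamma$ acts properly discontinuously.
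\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Step: the Hull of the Graph}\label{s.hull}

\subsection{Proof of Theorem~\ref{t.main}}
Let $\phi$, $L$, $\mathcal F$ be as in Proposition~\ref{p.family}, and let $\psi:\D\to U$ be a conformal map onto $U$. Define
\begin{equation*}
\phi_U=\psi\circ\phi\circ\psi^{-1}\ \text{ on } U,\qquad \phi_U={\rm id}\ \text{ on }\C\setminus U,\qquad f=\ov{\phi_U}.
\end{equation*}

We first show that the bijection $\phi_U$ is bi-Lipschitz. Let $\delta(z)=\dist(z,\C\setminus U)$. Normalize the hyperbolic metric so that its density on $\D$ is $(1-|z|^2)^{-1}$. By Koebe's theorem and the Schwarz lemma, its density on $U$ lies between $1/(4\delta)$ and $1/\delta$. Hence a unit speed geodesic $\gamma$ satisfies $|\gamma'|\le4\delta(\gamma)$. Since $\delta$ is $1$-Lipschitz, any two points $z,z'\in U$ at hyperbolic distance at most $R$ satisfy
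\begin{equation}\label{e.koebe}
\delta(z')\le e^{4R}\delta(z),\qquad |z'-z|\le e^{4R}\delta(z).
\end{equation}
The map $\phi$ commutes with a cocompact group of isometries. Therefore it moves points by a bounded hyperbolic distance, and its differential is bounded in the hyperbolic metric. By \eqref{e.koebe}, there is a constant $C$, independent of $U$, such that in the Euclidean metric
\begin{equation*}
|\phi_U(z)-z|\le C\delta(z)\ \text{ on }\C,\qquad \|d\phi_U\|\le C\ \text{ on } U.
\end{equation*}
If the segment $[z,z']$ lies in $U$, the second estimate gives $|\phi_U(z)-\phi_U(z')|\le C|z-z'|$. Otherwise $\delta(z),\delta(z')\le|z-z'|$, and the first gives the same inequality with $1+2C$ in place of $C$. The same reasoning applies to $\phi_U^{-1}$. Thus $f$ is an orientation-reversing homeomorphism with the required regularity.

Put $X=X_f(\ov U)$, and consider the injective holomorphic map
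\begin{equation*}
\Psi:\D^2\to\C^2,\qquad \Psi(z,w)=\bigl(\psi(z),\ov{\psi(\bar w)}\bigr).
\end{equation*}
It sends the graph of $\bar\phi$ into $X$. We will prove that $\wh X$ contains the open set $\Psi(\Omega)$. For $(z,w)\in\Psi(\Omega)$, the hyperbolic distance from $z$ to $\bar w$ in $U$ is bounded, so $|z-\bar w|\le C'\delta(z)$ by \eqref{e.koebe}. Since $f=\bar z$ on $\partial U$, it follows that
\begin{equation}\label{e.closure}
\ov{\Psi(\Omega)}\subset\Psi(\Omega)\cup\Psi(M)\cup X_f(\partial U).
\end{equation}

Suppose that a polynomial $P$ satisfies
\begin{equation*}
m:=\sup_{\Psi(\Omega)}|P|>\|P\|_X,
\end{equation*}
and put $F=P\circ\Psi$. Then $P$ is nonconstant, so $|F|<m$ on $\Omega$. By \eqref{e.closure}, there is a point $q\in M$ with $|F(q)|=m$. By Proposition~\ref{p.family}(i), $|F\circ\Phi|<m$ on $\T^2$ for each $\Phi\in\mathcal F$. The maximum principle on the bidisc gives
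\begin{equation}\label{e.key}
|F|<m\ \text{ on }\Phi(L)\quad\text{for all }\Phi\in\mathcal F.
\end{equation}
By Proposition~\ref{p.family}(ii), $q$ is now the centre of an analytic disc in $\D^2$ on whose boundary $|F|<m$. Hence $|F(q)|<m$, a contradiction. Therefore $\Psi(\Omega)\subset\wh X$, and the theorem is proved. \qed

\subsection{Proof of Corollary~\ref{c.nowhere}}
We begin by showing that the hull survives the removal of a sequence of small discs, even a dense one.

\begin{lemma}\label{l.holes}
Let $U$, $f$ and $\Psi$ be as above. For each $c\in\C\setminus\partial U$ and each integer $n\ge1$ there is $\kappa(c,n)>0$ with the following property. Suppose that each $D_n$ is either empty or an open disc with centre $c_n\notin\partial U$ and radius at most $\kappa(c_n,n)$. Then the hull of $X'=X_f(\ov U\setminus\bigcup_nD_n)$ contains $\Psi(\Omega)$.
\end{lemma}

\begin{proof}
For $(a,b)\in L$ define $h_{a,b}:\T^2\to\T$ by $h_{a,b}(Z,W)=T_b^{-1}(W)/T_a^{-1}(Z)$. These maps have a common Lipschitz constant $C_0$. The fibre of $h_{a,b}$ over $\omega\in\T$ is the boundary of the analytic disc
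\begin{equation}\label{e.mobius}
\zeta\mapsto\bigl(T_a(\zeta),T_b(\omega\zeta)\bigr),
\end{equation}
which has centre $(a,b)$. By Proposition~\ref{p.family}(iii), we can choose $\kappa(c,n)$ so small that $D_n$ misses $\partial U$ and, for every $\Phi\in\mathcal F$, the set
\begin{equation*}
O_n(\Phi)=\{x\in Q : \Psi(\Phi(x))\in D_n\times\C\}
\end{equation*}
has diameter at most $2^{-n}/C_0$. Then $h_{a,b}(O_n(\Phi))$ lies in an arc of length $2^{-n}\pi$, and these arcs do not cover $\T$. Thus, for each $\Phi\in\mathcal F$ and $(a,b)\in L$, one of the discs \eqref{e.mobius} has boundary disjoint from all the sets $O_n(\Phi)$. The map $\Psi\circ\Phi$ sends this boundary into $\Psi(\Omega)\cup X'$.

Now repeat the last part of the proof of Theorem~\ref{t.main} with $X'$ in place of $X$. We still have $X_f(\partial U)\subset X'$, and the discs just found give \eqref{e.key}. The rest is unchanged.
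\end{proof}

Let $V_1,V_2,\dots$ be a basis of nonempty open sets of $\C$. Starting with $f_0=\bar z$, we construct orientation-reversing homeomorphisms $f_n$ of $\C$ and open discs $U_n\Subset D_n\subset V_n$. The map $f_n$ will be a $C^\infty$ diffeomorphism outside $\partial U_1\cup\dots\cup\partial U_n$. On $\ov U_n$ it will differ by a constant from the map given by Theorem~\ref{t.main} for $U_n$.

Given $f_{n-1}$, choose $c_n\in V_n$ outside the circles $\partial U_j$, $j<n$. Let $D_n\subset V_n$ be a disc with centre $c_n$ whose closure misses these circles. We take it so small that $D_n$ and $f_{n-1}(D_n)$ have diameter less than $2^{-n}$, and that its radius does not exceed the numbers $\kappa(c_n,n)$ which Lemma~\ref{l.holes} assigns to $U_1,\dots,U_{n-1}$.

Let $b_n=f_{n-1}(c_n)-\bar c_n$. The germ of $z\mapsto f_{n-1}^{-1}(b_n+\bar z)$ at $c_n$ preserves orientation, so it extends to a compactly supported diffeomorphism of $D_n$ (see \cite[Chapter~8]{Hi}). Composing $f_{n-1}$ with this diffeomorphism, we get a map equal to $b_n+\bar z$ near the closure of a disc $U_n\Subset D_n$. On $U_n$ we replace $\bar z$ by the map of Theorem~\ref{t.main}. This defines $f_n$.

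We have $f_n=f_{n-1}$ outside $D_n$, and $f_n(D_n)=f_{n-1}(D_n)$. Hence $|f_n-f_{n-1}|\le2^{-n}$ and $|f_n^{-1}-f_{n-1}^{-1}|\le2^{-n}$, so the maps $f_n$ converge uniformly to a homeomorphism $f$ of $\C$. It reverses orientation because $f-\bar z$ is bounded. For each $j$ we have $f=f_j$ on $\ov U_j\setminus\bigcup_{n>j}D_n$. By Lemma~\ref{l.holes}, the hull of $X_f(\ov U_j)$ has nonempty interior. Every compact set $K$ with nonempty interior contains some $\ov U_j$, and therefore $X_f(K)$ is not polynomially convex. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
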